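# A σ-centered ideal on a Q-set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Answering a question of Grinblat, Shelah showed that a cardinal κ < 𝔠 can carry a κ-complete ideal with σ-centered quotient while every uncountable set of reals of size less than κ is a Q-set. From the same hypotheses we obtain, in addition, Q-sets of every uncountable size μ with 2^μ = 𝔠. In particular, the ideal can live on a Q-set. We also extend Shelah's forcing axiom to a larger class of posets of size less than κ, and to all probability algebras. When 𝔠 is regular, every cardinal in Cichoń's diagram takes in our model the largest value that such an ideal permits.

## 1. Results

A *Q-set* is an uncountable set of reals all of whose subsets are relatively F_σ. An ideal I on κ is *σ-centered* if it is proper and σ-complete, contains the singletons, and the Boolean algebra 𝒫(κ)/I is σ-centered.

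For a class Γ of posets, FA_{<θ}(Γ) says that for any fewer than θ dense subsets of a member of Γ there is a filter meeting them all.

The best previous result known to me is the following.

**Theorem (Shelah [S1]).** *Let D be a normal ultrafilter on a measurable cardinal κ, and let κ < χ = χ^κ. Some ccc poset of size χ forces that 𝔠 = χ, that the dual of D generates a σ-centered ideal, and that FA_{<cf χ}(σ-centered posets of size < κ) holds. In particular, all uncountable sets of reals of size < κ are Q-sets there.*

Q-sets are also known to coexist with strong failures of Martin's axiom, by Fleissner–Miller [FM] and Judah–Shelah [JS]. Those constructions do not involve σ-centered ideals.

Call a poset *measured* if its Boolean completion carries a strictly positive finitely additive probability. Measured posets are ccc. They include all σ-centered posets and all probability algebras.

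**Theorem A.** *Let D be a normal ultrafilter on a measurable cardinal κ, and let κ < χ = χ^κ. Some ccc poset of size χ forces the following.*

1. *𝔠 = 2^κ = χ, and the dual of D generates a normal, κ-complete, σ-centered ideal I.*
2. *FA_{<cf χ}(measured posets of size < κ).*
3. *FA_{<cf χ}(all probability algebras).*
4. *For every uncountable μ with 2^μ = 𝔠, in particular for μ = κ, there is X ⊆ 2^ω of size μ all of whose finite powers are Q-sets.*

Clauses (1) and (2) contain Shelah's theorem. Each of (2), (3) and (4) fails in his model (see the remark in §5). Clause (4) gives every possible size, since 2^{|X|} = 𝔠 for any Q-set X. The assertion about powers is not automatic: the square of a Q-set need not be a Q-set [Br].

The next theorem shows that the remaining restrictions are necessary. Its first two clauses use standard arguments. The third adapts the fact that a Cohen real forces add(𝒩) = ℵ₁ (see [CP]).

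**Theorem B (ZFC).** *Suppose that κ ≤ 𝔠 carries a σ-centered ideal. Then:*

1. *𝔟 ≤ κ;*
2. *some set of reals of size κ is not a Q-set;*
3. *add(𝒩) = ℵ₁.*

Note that cf χ > κ by König's theorem. So, by considering suborders of Hechler forcing, "size < κ" in A(2) cannot become "size ≤ κ", even for σ-centered posets. By considering suborders of amoeba forcing, "measured" cannot become "σ-linked", even for posets of size ℵ₁ and ℵ₁ dense sets.

Let 𝔮₀ be the least size of an uncountable set of reals that is not a Q-set.

**Corollary C.** *In the model of Theorem A, the algebra 𝒫(κ)/I is σ-centered, is countably generated as a complete algebra, and adds no Cohen real. If χ is regular, then*

$$\operatorname{add}(\mathcal N)=\aleph_1,\qquad \mathfrak p=\mathfrak q_0=\operatorname{add}(\mathcal M)=\mathfrak b=\kappa,\qquad \operatorname{cov}(\mathcal N)=\operatorname{cov}(\mathcal M)=\mathfrak c .$$

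*Thus 𝔭, 𝔮₀ and all ten cardinals of Cichoń's diagram simultaneously have the largest values compatible with a σ-centered ideal on κ and 𝔠 = χ.*

**Method.** Shelah rearranges the ultrapower of his iteration, which requires iterands of size < κ. We use iterands of size up to χ, and build along the iteration countably many ultrafilters that witness σ-centeredness.

At random steps, and at limits of cofinality κ, we extend these ultrafilters only to finitely additive measures. A block of ω measure algebras and one Cohen real then turns the measures back into ultrafilters (Lemma 4). A property of the initial ultrafilters, *flatness*, lets them survive the forcings that create large Q-sets (Lemma 7).

## 2. Preliminaries

Stronger conditions are smaller. Let R_χ be the measure algebra of 2^χ. We use two published results.

* **Kamburelis [Ka].** Two-step iterations and finite support iterations of measured posets are measured.
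* **Maharam** (see [Fr, §332]). A probability algebra completely generated by at most χ elements has a measure-preserving, hence complete, embedding into R_χ.

In §§2–5 we fix V, κ, D and χ as in Theorem A. A *model* is a ccc generic extension of V. By counting names, χ^κ = χ remains true after ccc forcing of size at most χ.

A subset of κ is *small* if it is disjoint from a member of D, and *positive* otherwise. These notions do not depend on the model.

**Lemma 1.** *Let W be a model.*

* *(a) The small sets of W form a normal κ-complete ideal.*
* *(b) Let Y ∈ W be positive, let E ∈ V, and let g: Y → E be in W. Then g agrees on a positive set with some f: κ → E in V.*
* *(c) In an extension of W by a ccc poset of size < κ, every positive set contains a positive set from W.*
* *(d) Let ⟨W_ξ : ξ ≤ δ⟩ be the stages of a finite support ccc iteration over W, where δ is a limit and cf δ ≠ κ. Every positive set in W_δ contains a positive set from some W_ξ with ξ < δ.*

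*Proof.* (a) Let ⟨A_γ⟩ ∈ W be a sequence of small sets. By the ccc and the countable completeness of D, there is a sequence ⟨Z_γ⟩ ∈ V of members of D with A_γ ∩ Z_γ = ∅. Take its intersection or diagonal intersection.

(b) By the ccc there is a sequence of functions ⟨f_k : k < ω⟩ ∈ V with g(i) ∈ {f_k(i) : k < ω} for all i ∈ Y. Apply (a).

(c) If H is the generic filter, then A is the union over q ∈ H of the sets {i : q ⊩ i ∈ Ȧ}. Apply (a).

(d) If cf δ > κ, the set A itself belongs to some W_ξ. If cf δ < κ, then A is the union, over a cofinal set of fewer than κ ordinals ξ, of the sets {i : ∃p ∈ G_ξ (p ⊩ i ∈ Ȧ)} ∈ W_ξ. Apply (a). ∎

A *charge* in W is a finitely additive probability ν ∈ W on 𝒫(κ)^W that gives measure 1 to every member of D. We identify ultrafilters extending D with two-valued charges.

**Definition.** A sequence ⟨ν_n : n < ω⟩ ∈ W of charges is *faithful* in W if every positive A ∈ W satisfies ν_n(A) > 0 for infinitely many n.

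If there is a faithful sequence of ultrafilters, then the ideal of small sets is σ-centered. Extensions of sequences are always meant term by term.

## 3. Preserving faithfulness

The first lemma uses Solovay's extension of a measure to a random extension [So]. For finitely additive measures, compare [S2].

**Lemma 2.** *A faithful sequence of charges in W extends to a faithful sequence of charges in any extension of W by a probability algebra.*

*Proof.* Let (R, λ) be the algebra and ⟨ν_n⟩ the sequence. Given a name Ȧ for a subset of κ, put b_i = ‖i ∈ Ȧ‖. The function

$$a\longmapsto \int \lambda(a\wedge b_i)\,d\nu_n(i)\qquad(a\in R)$$

is finitely additive, nonnegative and bounded by λ. Hence it is countably additive and has a Radon–Nikodym derivative φ_{n,Ȧ} ∈ L^∞(R) with values in [0,1]. Regard this derivative as a name for a real, and let ν′_n(A) be its value.

If a forces Ȧ = Ḃ, the two derivatives agree on a. If a forces that Ċ is the disjoint union of Ȧ and Ḃ, then φ_{n,Ċ} = φ_{n,Ȧ} + φ_{n,Ḃ} on a. For the check name of A ∈ W, the derivative is the constant ν_n(A). So ν′_n is a well-defined charge extending ν_n.

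Suppose that a ≠ 0 forces ν′_n(Ȧ) = 0 for all n ≥ N. Then ∫ λ(a ∧ b_i) dν_n(i) = 0 for all n ≥ N. By faithfulness in W, each set {i : λ(a ∧ b_i) > 1/k} is small. The union of these sets is small, and a forces that it contains Ȧ. ∎

The idea of the next lemma is from [Ka].

**Lemma 3.** *Let ν be a finitely additive probability on a Boolean algebra 𝒜 of size at most χ. Then R_χ adds ultrafilters F_k (k < ω) on 𝒜 whose union is {A ∈ 𝒜 : ν(A) > 0}.*

*Proof.* The function ν induces a countably additive Baire probability on the Stone space Ω of 𝒜. Give Ω^ω the product measure. Its measure algebra is generated by the events

$$e_{A,k}=\{\bar F\in\Omega^\omega:A\in F_k\},$$

so it embeds completely into R_χ. Let F_k consist of those A for which the image of e_{A,k} lies in the generic filter. This is an ultrafilter on 𝒜. If ν(A) = 0, then every e_{A,k} is null. If ν(A) > 0, then ⋃_k e_{A,k} has measure 1 by independence. ∎

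Let **K** be the following forcing. First iterate R_χ with finite support ω times, computing R_χ anew at each step. Then add one Cohen real. This forcing is measured. When χ^ω = χ, it has a dense subset of size χ.

**Lemma 4.** *Suppose that χ^κ = χ in W and that ⟨ν_n⟩ is faithful in W. In the extension of W by K there is a faithful sequence ⟨U_n⟩ of ultrafilters such that U_n contains every A ∈ W with ν_n(A) = 1.*

*Proof.* Let W = W_0, W_1, …, W_ω be the stages of the iteration of R_χ. By Lemma 2, extend ⟨ν_n⟩ successively to faithful sequences ⟨ν_n^m : n < ω⟩ in W_m, for m < ω.

We have 2^κ ≤ χ in W_m. So Lemma 3 gives, in W_{m+1}, ultrafilters F_{n,m,k} (k < ω) on 𝒫(κ)^{W_m} whose union is {A : ν_n^m(A) > 0}. Each of them contains every set of ν_n^m-measure 1. Choose names for all these objects in W, so that the whole array belongs to W_ω.

View the final Cohen real as a function h: ω → ω × ω. In W_ω[h], extend F_{n,h(n)} to an ultrafilter U_n on κ.

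Let A ∈ W_ω[h] be positive. By Lemma 1(c) and (d), it contains a positive set A′ ∈ W_m for some m < ω. For infinitely many n there is k with A′ ∈ F_{n,m,k}. Since h is generic over W_ω, we get A′ ∈ F_{n,h(n)} for infinitely many n. For these n we have A ∈ U_n. ∎

We now treat limit stages. For an iteration ⟨P_ξ⟩ over V, write V_ξ = V[G_ξ].

**Lemma 5.** *Let ⟨P_ξ : ξ ≤ δ⟩ be a finite support iteration of measured posets, with δ a limit. Suppose we are given in V, for each successor ξ < δ, a name for a faithful sequence ⟨U_n^ξ : n < ω⟩ of ultrafilters in V_ξ. Suppose also that U_n^ξ is forced to increase with ξ.*

*Then in V_δ there is a faithful sequence ⟨ν_n⟩ of charges such that ν_n extends every U_n^ξ. If cf δ ≠ κ, the ν_n can be taken to be ultrafilters.*

*Proof.* In V_δ, extend ⋃_ξ U_n^ξ to an ultrafilter U_n. If cf δ ≠ κ, then ⟨U_n⟩ is faithful by Lemma 1(d).

Suppose that cf δ = κ. Fix in V an increasing continuous sequence ⟨δ_i : i < κ⟩ cofinal in δ. In V_{δ_i}, the quotient P_δ/G_{δ_i} is equivalent to a finite support iteration of measured posets, so it is measured. Fix in V names for strictly positive finitely additive probabilities m_i ∈ V_{δ_i} on the completions of these quotients.

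Given a P_δ-name Ȧ for a subset of κ, put

$$t_i(\dot A)=m_i\big(\|i\in\dot A\|_{P_\delta/G_{\delta_i}}\big),\qquad \nu_n(A)=\lim_{i\to U_n}t_i(\dot A).$$

*The ν_n are charges extending the U_n^ξ.* Every p ∈ G_δ belongs to G_{δ_i} for all sufficiently large i. So if Ȧ and Ḃ have the same value, then t_i(Ȧ) = t_i(Ḃ) for all sufficiently large i. In the same way, t_i is eventually additive on any given disjoint pair. If A ∈ V_ξ with ξ < δ, then t_i(Ȧ) is eventually equal to 1_A(i). Since U_n ⊇ D contains all final segments of κ, the assertion follows.

*The sequence is faithful.* Let A be positive. Fix in V a name Ȧ, and P_{δ_i}-names ṫ_i for the reals t_i = t_i(Ȧ). If i ∈ A, then t_i > 0, because m_i is strictly positive. Hence Z = {i : t_i > ε} is positive for some rational ε > 0.

For each limit i ∈ Z, some p ∈ G_{δ_i} forces ṫ_i > ε. Supports are finite, so p ∈ G_{δ_γ} for some γ < i. By normality, a single γ works for a positive set of i. Therefore

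$$Y=\{i>\gamma:\ \exists p\in G_{\delta_\gamma}\ (p\Vdash_{P_{\delta_i}}\dot t_i>\varepsilon)\}$$

is a positive subset of Z, and it belongs to V_{δ_γ}. For infinitely many n we have Y ∈ U_n^{δ_γ+1} ⊆ U_n. For these n, ν_n(A) ≥ ε. ∎

## 4. Making large Q-sets

We use a form of almost disjoint coding [MS]. The idea of making a set of Cohen reals into a Q-set while keeping it concentrated on a countable set comes from [FM].

Let C_χ consist of the finite partial functions from χ to 2^{<ω}, with the usual order. It adds Cohen reals x_α ⊆ ω for α < χ. We identify subsets of ω with their characteristic functions. Let V_1 be the resulting extension of V.

Let J be the set of nonempty finite subsets of χ. For a ∈ J and finite u ⊆ J, put

$$x_a=\bigcap_{\alpha\in a}x_\alpha,\qquad x[u]=\bigcup_{a\in u}x_a .$$

For an ultrafilter U on κ and sets y_i ⊆ ω, let lim_U y_i = {k : {i : k ∈ y_i} ∈ U}. This operation commutes with finite unions and intersections. For each m < ω, the set y_i agrees with the limit below m for U-almost all i.

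A function f ∈ V with domain κ is *moving* if it is not constant on any member of D.

**Definition.** In a model containing V_1, an ultrafilter U ⊇ D is *flat* if lim_U x_{f(i)} is finite for every moving f: κ → χ.

Flatness depends only on U ∩ V_1, so extensions of flat ultrafilters are flat.

If U is flat, then lim_U x_{f(i)} is also finite for every moving f: κ → J. Indeed, |f(i)| is constant on a member of D, and one of the coordinates of the increasing enumeration of f(i) must be moving.

**Lemma 6.** *In V_1 there is a faithful sequence of flat ultrafilters.*

*Proof.* In V, let Λ be a set of representatives, modulo D, of the moving functions κ → χ. Then |Λ| ≤ χ, so in V_1 there is an injection ι: Λ → 2^ω.

There are countably many locally constant maps h: 2^ω → [ω]^{<ω}. List the functions h ∘ ι as ⟨h_n : n < ω⟩, each one infinitely often. Every finite partial function from Λ to [ω]^{<ω} is then extended by infinitely many h_n.

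Let f_0, …, f_{k−1} ∈ Λ be distinct, let s_0, …, s_{k−1} ∈ 2^{<ω}, and let Z ∈ D. Given p ∈ C_χ, we can choose i ∈ Z so that the ordinals f_l(i) are distinct and lie outside dom p. So by genericity there is i ∈ Z such that s_l is an initial segment of x_{f_l(i)} for every l < k.

It follows that, for each n, the members of D together with the sets

$$\{i:x_{f(i)}\cap m=h_n(f)\cap m\}\qquad(f\in\Lambda,\ m<\omega)$$

have the finite intersection property. Extend this family to an ultrafilter U_n. Then lim_{U_n} x_{f(i)} = h_n(f) for f ∈ Λ, so U_n is flat.

To check faithfulness, let A be positive, let Ȧ be a name for it, and let G be the generic filter. By Lemma 1(b), there is ⟨p_i : i < κ⟩ ∈ V such that {i : p_i ∈ G and p_i ⊩ i ∈ Ȧ} is positive. Working in V, find Z ∈ D such that, for all i ∈ Z, the condition p_i forces i ∈ Ȧ and

$$p_i=r\cup\{(f_l(i),s_l):l<k\}.$$

Here r, k and the s_l are fixed, and the f_l are distinct members of Λ.

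Some p_i with i ∈ Z lies in G, so r ∈ G. For infinitely many n we have h_n(f_l) = s_l^{-1}{1} for all l < k. For these n, the set {i ∈ Z : p_i ∈ G} belongs to U_n, and it is contained in A. ∎

For S ⊆ J, let Code(S) consist of the pairs (s,u) with s ∈ 2^{<ω} and u ⊆ S finite. Put (t,v) ≤ (s,u) if

* t ⊇ s and v ⊇ u, and
* t(k) = 0 whenever k ∈ x[u] and |s| ≤ k < |t|.

This poset is σ-centered and has size at most χ. The first coordinates of a generic filter determine a set d ⊆ ω.

**Lemma 7.** *Let W ⊇ V_1 be a model, let S ⊆ J be in W, and let H be Code(S)-generic over W.*

* *(a) If S ⊆ [χ]^k with k ≥ 1, and a ∈ [χ]^k, then a ∈ S if and only if x_a ∩ d is finite.*
* *(b) Every faithful sequence ⟨U_n⟩ of flat ultrafilters in W extends to a faithful sequence of ultrafilters in W[H].*

*Proof.* (a) If a ∈ S, then the conditions (s,u) with a ∈ u are dense, and each forces x_a ∩ d ⊆ |s|.

Suppose a ∉ S, and let (s,u) be a condition. Each b ∈ u has an element outside a. So x_a ∖ x[u] is infinite, by the genericity of the Cohen reals. Hence (s,u) can be extended to put an arbitrarily large element of x_a into d.

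(b) Consider pairs (s,ū), where s ∈ 2^{<ω} and ū = ⟨u_i : i < κ⟩ ∈ W is a sequence of finite subsets of S. Put y_n(ū) = lim_{U_n} x[u_i]. In W[H], call (s,ū) *n-admissible* if

$$s\text{ is an initial segment of }d\quad\text{and}\quad d\cap y_n(\bar u)\subseteq |s|.$$

Let E(s,ū) = {i : (s,u_i) ∈ H}.

*Claim.* The members of U_n, together with the sets E(s,ū) for n-admissible (s,ū), have the finite intersection property.

Fix Y ∈ U_n and finitely many pairs (s^l, ū^l). Let (t,v) be any condition that forces all these pairs to be n-admissible and has |t| ≥ |s^l| for all l. Then t extends each s^l, and t vanishes on y_n(ū^l) ∩ [|s^l|, |t|).

Choose i ∈ Y such that x[u_i^l] and y_n(ū^l) agree below |t| for every l. The condition (t, v ∪ ⋃_l u_i^l) extends (t,v) and every (s^l, u_i^l). So it forces i ∈ Y ∩ ⋂_l E(s^l, ū^l). The claim follows by density.

Extend the family in the claim to an ultrafilter U′_n, and fix a name for ⟨U′_n⟩. To prove faithfulness, let (t,v) force that Ȧ is positive, and let N < ω. We find n ≥ N and an extension of (t,v) forcing Ȧ ∈ U′_n.

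Work in W. The set of i for which some (s_i,u_i) ≤ (t,v) forces i ∈ Ȧ is positive. Choose such a condition for each of these i. By countable completeness and finitely many applications of Lemma 1(b), there is a positive set Y on which

$$s_i=s,\qquad u_i=w\cup\{f_0(i),\dots,f_{k-1}(i)\}.$$

Here s and w are fixed, v ⊆ w, and the f_l: κ → J are moving. (A function from V that is not moving is constant off a small set; we put its value into w.) Set u_i = ∅ for i ∉ Y.

Choose n ≥ N with Y ∈ U_n. By flatness, y_n(ū) = x[w] ∪ F for some finite F. Extend s by zeros to a sequence s′ with F ⊆ |s′|. Then

$$(s',w)\le(s,w)\le(t,v).$$

The condition (s′,w) forces both d ∩ x[w] ⊆ |s| and d ∩ F ⊆ |s|. So it forces that (s,ū) is n-admissible, and hence that Y ∩ E(s,ū) ∈ U′_n. This set is forced to be contained in Ȧ. ∎

## 5. Proof of Theorem A

### The iteration

Define a finite support iteration ⟨P_ξ, Q_ξ : ξ < χ⟩ with limit P_χ. Let Q_0 = C_χ. For 0 < ξ < χ, let

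$$Q_\xi=K*T_\xi ,$$

where T_ξ is either a measured poset on an ordinal below κ (possibly trivial) or a poset Code(S).

All iterands are measured. By induction, each P_ξ with 0 < ξ ≤ χ has a dense subset of size χ. So χ^κ = χ holds at every stage, and 𝔠 = 2^κ = χ in V_χ.

Let Θ be the set of infinite cardinals μ such that χ^μ = χ in V. Each μ ∈ Θ is less than cf χ. By the usual bookkeeping we arrange the following.

* **(α)** Every partial order in V_χ on an ordinal below κ is considered at cofinally many stages ξ. It is used as T_ξ if it is measured at that point.
* **(β)** For every S ⊆ J in V_χ with |S| ≤ μ for some μ ∈ Θ, some T_ξ is Code(S).

This is possible because each such object appears at a stage below χ, and at each stage χ names suffice to list all such objects.

### Clause (1)

By recursion in V, we choose names for faithful sequences ⟨U_n^ξ⟩ of flat ultrafilters in V_ξ, for successor ξ < χ, increasing with ξ. Lemma 6 gives ⟨U_n^1⟩.

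Let 0 < ξ < χ. In V_ξ there is a faithful sequence of charges extending all the sequences chosen so far. For successor ξ this is ⟨U_n^ξ⟩ itself, and for limit ξ it is given by Lemma 5.

After forcing with K, Lemma 4 gives a faithful sequence of ultrafilters extending all the earlier sequences of ultrafilters. These ultrafilters extend the U_n^1, so they are flat.

It remains to pass through T_ξ. If T_ξ has size < κ, extend the ultrafilters arbitrarily and use Lemma 1(c). If T_ξ = Code(S), use Lemma 7(b). This defines ⟨U_n^{ξ+1}⟩.

Since cf χ > κ, Lemma 5 gives a faithful sequence of ultrafilters in V_χ. Together with Lemma 1(a), this proves (1).

### Clause (2)

In V_χ, let Q be a measured poset on an ordinal below κ, and fix fewer than cf χ dense subsets of Q. Let 𝒜 be the Boolean subalgebra of the completion of Q generated by Q. Then |𝒜| < κ, and 𝒜 carries a strictly positive finitely additive probability ν.

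For some η < χ, the model V_η contains Q, the dense sets, and a copy of (𝒜, ν) with the dense embedding Q → 𝒜⁺. In any later intermediate model, ν extends to the completion of 𝒜 by the Hahn–Banach theorem. The extension is strictly positive because 𝒜 is dense. So Q is measured in all these models. By (α), a Q-generic filter over V_η is added.

### Clause (3)

In V_χ, let (R, λ) be a probability algebra, and fix fewer than cf χ dense subsets of R. Choose a maximal antichain in each of them. These antichains are countable, so they generate a Boolean subalgebra 𝒜 of size < cf χ.

A copy of (𝒜, λ↾𝒜), together with the antichains, belongs to some V_η with 0 < η < χ. In V_η, the metric completion of 𝒜 is a probability algebra completely generated by at most χ elements. Each of the antichains is maximal in it, since the measures of its members sum to 1.

By Maharam's theorem, the first factor R_χ of Q_η adds an ultrafilter on 𝒜 meeting all the antichains. Its upward closure in R is the required filter.

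### Clause (4)

Suppose that μ is uncountable and 2^μ = χ in V_χ. Then χ^μ = χ holds in V_χ, and hence in V. So μ ∈ Θ.

Fix an injection π: μ × ω → χ, and put

$$z_\alpha=\langle x_{\pi(\alpha,l)}:l<\omega\rangle,\qquad X=\{z_\alpha:\alpha<\mu\}\subseteq\mathcal P(\omega)^\omega\cong2^\omega .$$

The z_α are distinct. Let k ≥ 1 and E ⊆ μ^k. The map

$$(\alpha_0,\dots,\alpha_{k-1})\longmapsto\{\pi(\alpha_l,l):l<k\}$$

is an injection of μ^k into [χ]^k. Apply (β) and Lemma 7(a) to the image of E. We obtain d ⊆ ω such that

$$(\alpha_0,\dots,\alpha_{k-1})\in E\iff d\cap\bigcap_{l<k}z_{\alpha_l}(l)\text{ is finite}.$$

The right side is an F_σ condition on (z_{α_0}, …, z_{α_{k−1}}). Hence every subset of X^k is relatively F_σ. This completes the proof of Theorem A. ∎

**Remark (comparison with Shelah's model).** The forcing in [S1] is a finite support iteration of σ-centered posets. By the standard preservation theorem (see [BJ]), it forces cov(𝒩) = ℵ₁. So A(2) and A(3) fail there.

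That model also has no Q-set of size κ. A set X of that size belongs to some intermediate model V_ξ. All iterands have size < κ, so each real lies in an extension of V_ξ by a poset of size < κ. Hence every relatively Borel subset of X of size κ contains an infinite set from V_ξ. But one bit from each of κ later Cohen reals partitions X into two pieces, neither of which contains such a set.

## 6. Proof of Theorem B

Let I be a σ-centered ideal on κ ≤ 𝔠. Fix ultrafilters U_n (n < ω) on κ whose union is 𝒫(κ) ∖ I. They are nonprincipal. Fix distinct r_i ∈ 2^ω for i < κ, and let z_n = lim_{U_n} r_i.

Let φ_n(i) be the first place where r_i and z_n differ, or 0 if they are equal. Put g_i(k) = max_{n≤k} φ_n(i). Then

$$\{i:g_i(k)>m\}\in U_n\qquad\text{whenever }n\le k\text{ and }m<\omega. \tag{$*$}$$

**(1)** Suppose that f eventually dominates every g_i. By σ-completeness, there is N such that {i : ∀k ≥ N (g_i(k) ≤ f(k))} is not in I. This set belongs to some U_n. That contradicts (∗) for k = max(n,N) and m = f(k). So 𝔟 ≤ κ.

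**(2)** Let Z = {z_n : n < ω}. If O ⊇ Z is open, then {i : r_i ∉ O} belongs to no U_n, so it belongs to I. Hence every G_δ set containing Z contains r_i for I-almost all i, and so for uncountably many i. Thus Z is not a relative G_δ in Z ∪ {r_i : i < κ}, and this set is not a Q-set.

**(3)** Suppose that add(𝒩) > ℵ₁. We use Bartoszyński's characterization [BJ, §2.3]. It says that for any ℵ₁ functions in ω^ω there is a sequence of sets S(k), with |S(k)| ≤ 2^k, such that each of the functions f satisfies f(k) ∈ S(k) for all but finitely many k.

Fix pairwise eventually different functions h_ξ ∈ ω^ω for ξ < ω₁. For each i < κ, choose such a sequence S_i for the family {h_ξ ∘ g_i : ξ < ω₁}. By σ-completeness, for each ξ there are N_ξ and n_ξ such that

$$A_\xi=\{i:\forall k\ge N_\xi\ \ h_\xi(g_i(k))\in S_i(k)\}\in U_{n_\xi}.$$

Infinitely many ξ have the same pair (N_ξ, n_ξ) = (N, n). Let k = max(N,n), and let F consist of 2^k + 1 of these ξ. Choose m so that the functions h_ξ, for ξ ∈ F, take pairwise distinct values at every argument above m.

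By (∗) there is i ∈ ⋂_{ξ∈F} A_ξ with g_i(k) > m. Then S_i(k) contains the 2^k + 1 distinct numbers h_ξ(g_i(k)), a contradiction. ∎

## 7. Proof of Corollary C

Work in the model of Theorem A. Clause A(2) gives 𝔭 ≥ κ and cov(ℳ) ≥ cf χ. Clause A(3) gives cov(𝒩) ≥ cf χ. In ZFC we have 𝔭 ≤ add(ℳ) ≤ 𝔟 and 𝔭 ≤ 𝔮₀ ≤ 𝔟 (see [BJ], [BMZ]).

When χ is regular, these facts and Theorem B give the displayed values. Each of the other five cardinals in Cichoń's diagram is at least cov(𝒩) or cov(ℳ), so it equals 𝔠. Maximality follows from Theorem B.

Now let χ be arbitrary. The algebra 𝒫(κ)/I is σ-complete and ccc, hence complete. Identify κ with a Q-set X ⊆ 2^ω. Every subset of X is relatively Borel, so the classes of the countably many sets X ∩ C, with C clopen in 2^ω, completely generate the algebra.

Finally, a 𝒫(κ)/I-name ṙ for an element of 2^ω is represented by a function f: κ → 2^ω, in the sense that ‖ṙ ∈ B‖ is the class of f^{-1}(B) for every Borel set B. Since

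$$\operatorname{non}(\mathcal M)\ge\operatorname{cov}(\mathcal N)\ge\operatorname{cf}\chi>\kappa,$$

the range of f lies in a meager Borel set. The name ṙ is forced into that set, so it is forced not to be a Cohen real. ∎
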